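\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}

\newcommand{\br}{\mathbf{r}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\He}{H_{\mathrm{eff}}}
\newcommand{\dIC}{d^{(IC)}}
\newcommand{\dFC}{d^{(FC)}}

\begin{document}

\title{The Exact Diversity-Multiplexing Tradeoff of Unconstrained Multiple-Access Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the optimal diversity-multiplexing tradeoff (DMT) of infinite constellations in the Rayleigh fading multiple-access channel with $K$ users, $M$ antennas per user and $N$ receive antennas, for all $K$, $M$, $N$ and all tuples of multiplexing gains. Yona and Feder found this tradeoff for $N\ge (K+1)M-1$. For smaller $N$ they gave an upper bound in the form of a max-min problem, and left open both its general solution and its achievability. We settle both questions. The multiplexing gains that support a given diversity order are those that support it with finite constellations and satisfy at most three further explicit inequalities, whatever the number of users. At every block length of at least $KM(N+1)$, almost every tuple of lattices meets the upper bound for its dimensions under regular lattice decoding. For equal multiplexing gains, at most $\max(KM,M+N-1)$ channel uses suffice to attain the optimal DMT. For unequal gains the optimal diversity order can be irrational at a rational tuple, in which case it is approached, but not attained, at finite block lengths.
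\end{abstract}

\section{Introduction}
The antennas of a wireless link can be used to raise its rate or to lower its error probability. At a high signal to noise ratio $\rho$, a scheme with rate $r\log\rho$ and error probability $\rho^{-d}$ has \emph{multiplexing gain} $r$ and \emph{diversity order} $d$. Zheng and Tse \cite{ZT} found the best tradeoff between the two, the diversity-multiplexing tradeoff (DMT), for the point-to-point Rayleigh channel. Lattice codes attain it when the decoder makes use of the power constraint \cite{ECD}, \cite{JE}. A \emph{regular} lattice decoder ignores this constraint and searches the whole lattice, and for lattices of full dimension this costs diversity \cite{TK}. Yona and Feder \cite{YF1} studied the question for infinite constellations (IC's) in the sense of Poltyrev \cite{Pol}. They bounded the diversity order in terms of the number of dimensions per channel use, and proved that the loss disappears when this number is chosen correctly.

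Now let $K$ users with $M$ antennas each transmit to a receiver with $N$ antennas. The DMT of finite constellations is due to Tse, Viswanath and Zheng \cite{TVZ}, and Nam and El Gamal \cite{NE} attained it with lattice codes. IC's were treated by Yona and Feder in \cite{YF2}, which is the starting point of this paper. Their main result is that IC's attain the DMT of finite constellations if and only if $N\ge(K+1)M-1$. For $N<(K+1)M-1$ they obtained an upper bound, which is a maximum over the users' dimensions of a minimum over all sets of users. They evaluated it for equal multiplexing gains, and reported that it is then tight for $N=1$, for $K=M=2$ with $N=2,3$, and on one segment for $K=M=2$, $N=4$. They posed two open problems: to evaluate the bound for unequal gains, and to find a scheme that attains it. The second was left open even for equal gains.

In this paper we solve both problems, and so obtain the optimal DMT of IC's with no restriction on $K$, $M$, $N$ or the multiplexing gains (Theorem \ref{th:main}).

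The first part of the paper solves the max-min problem. We show that once every single user meets its own constraint and the dimensions fit at the receiver, at most two of the remaining sets of users can violate theirs. This gives a description of the DMT region that adds at most three inequalities to the region of \cite{TVZ}.

The second part proves achievability. The scheme of \cite{YF2} places its symbols on a fixed pattern of antennas and channel uses. We instead give each user a linear dispersion code \cite{HH} with generic dispersion matrices. In an error event, the difference vectors of different users may have very different lengths, and this is the main difficulty. We handle it with a bound on the negative moments of a channel determinant that holds uniformly over all power profiles of the users. The other tools are Gallager's refinement of the union bound \cite{Gal}, a Gaussian representation of integer moments as in Shin and Win \cite{SW}, and the eigenvalue density used in \cite{ZT}.

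Two examples illustrate the result. For single-antenna users the optimal DMT is
\[
\min\Big\{N\big(1-\max_i r_i\big),\ N-\sum_i r_i\Big\}.
\]
For $K=M=2$, $N=4$ and equal gains, the upper bound of \cite{YF2} consists of the lines $8-5r$, $7-4r$ and $4-2r$, and only the last was known to be attainable. We attain all three, with $5$, $4$ and $2$ channel uses respectively.

Section \ref{sec:def} contains the definitions. Section \ref{sec:upper} recalls the upper bound and evaluates it, and Section \ref{sec:attain} shows that it is tight. Section \ref{sec:disc} discusses the results. The longer proofs are in the appendices.

\section{Basic Definitions}\label{sec:def}
\subsection{Channel Model}
There are $K\ge2$ users. Over a block of $T$ channel uses, user $i$ sends $X_i\in\mathbb{C}^{M\times T}$ and the receiver observes
\begin{equation}\label{eq:channel}
Y=\sum_{i=1}^K H_iX_i+\rho^{-1/2}W .
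\end{equation}
The entries of $H_i\in\mathbb{C}^{N\times M}$ and $W\in\mathbb{C}^{N\times T}$ are independent $\CN(0,1)$ variables. Only the receiver knows $H=(H_1,\dots,H_K)$. The noise variance in \cite{YF2} differs from ours by a constant factor, which does not affect the DMT.

\subsection{Infinite Constellations}
The IC of user $i$ is a countable subset of a subspace of $\mathbb{C}^{M\times T}$ of complex dimension $n_i$. Its \emph{number of dimensions per channel use} is $D_i=n_i/T$. As in \cite{YF2}, the tuple $\bD=(D_1,\dots,D_K)$ belongs to
\[
\cD=\Big\{\bD:\ 0<D_i\le M,\ \sum_{i=1}^K D_i\le N\Big\}.
\]
The \emph{density} $\gamma_i$ is the limit, as $a\to\infty$, of the number of points in a centered cube of edge $a$ in the subspace, divided by $a^{2n_i}$.

A \emph{scheme} assigns $K$ IC's to each $\rho$, with $T$ and $\bD$ fixed. The multiplexing gain of user $i$ is $r_i=\lim_{\rho\to\infty}\frac1T\log_\rho\gamma_i$, where $0\le r_i\le D_i$. For a given $H$, average the error probability of the joint maximum-likelihood decoder over the transmitted points in cubes of edge $a$, and take the upper limit as $a\to\infty$. The mean of the result over $H$ is $\overline{Pe}(\rho)$, and the diversity order is $\liminf_{\rho\to\infty}(-\log_\rho\overline{Pe}(\rho))$. When the IC's are lattices, this decoder is the regular lattice decoder and all points have the same error probability.

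The \emph{optimal DMT of IC's}, $\dIC(\br)$, is the supremum of the diversity order over all schemes, of any block length, with gains $\br=(r_1,\dots,r_K)$.

\subsection{Additional Notations}
Let $[k]=\{1,\dots,k\}$. Sets of users are nonempty unless stated otherwise. For $A\subseteq[K]$ put $D_A=\sum_{i\in A}D_i$ and $R_A=\sum_{i\in A}r_i$. For $k\in[K]$ let
\[
L_k=\min(kM,N),\qquad c_k(l)=(kM-l)(N-l),\quad l=0,\dots,L_k .
\]
The letter $l$ always denotes an integer. Let $d_k(\cdot)$ be the convex piecewise linear function through the points $(l,c_k(l))$, equal to zero beyond $L_k$. It is the DMT of a link with $kM$ transmit and $N$ receive antennas \cite{ZT}. The optimal DMT of finite constellations is \cite{TVZ}
\[
\dFC(\br)=\min_{A\subseteq[K]}d_{|A|}(R_A).
\]
Inequalities between tuples are componentwise, and $\|\cdot\|$ is the Euclidean or Frobenius norm. The constant $C$ may change from line to line.

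\section{The Upper Bound and its Explicit Form}\label{sec:upper}
In this section we recall the upper bound of \cite{YF2}, rewrite it as a system of linear inequalities in $\bD$, and find when this system has a solution.

\subsection{The Bound of Yona and Feder}
For $0<D\le L_k$, and for $\bD\in\cD$ and $0\le\br\le\bD$, define
\begin{equation}\label{eq:dD}
\sigma_k(D)=\min_{0\le l<D}\frac{c_k(l)}{D-l},\qquad
d^{\bD}(\br)=\min_{A\subseteq[K]}\sigma_{|A|}(D_A)\,(D_A-R_A).
\end{equation}
The function $\sigma_k$ is locally Lipschitz on $(0,L_k]$, since the term with index $l$ tends to infinity as $D$ decreases to $l$.

\begin{theorem}[{\cite[Lemma 1 and Theorems 1, 2]{YF2}}]\label{th:YF}
A scheme with dimensions $\bD$ and multiplexing gains $\br$ has diversity order at most $d^{\bD}(\br)$.
\end{theorem}

In \cite{YF2} the line $r\mapsto\sigma_k(D)(D-r)$ is denoted by $d^{\ast,D}_{kM,N}(r)$, and its slope is given as $c_k(l)/(D-l)$ for a specified $l<D$. This $l$ attains the minimum in \eqref{eq:dD}, because the line lies below $d_k$ \cite[Corollary 2]{YF2}.

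\subsection{Admissible Dimensions}
For the rest of this section fix a target diversity order $d$ with $0<d<MN$, and let all gains be positive. For $R>0$, we call $D$ \emph{admissible for $(k,R)$} if
\begin{equation}\label{eq:adm}
d\,(D-l)\le c_k(l)\,(D-R),\qquad l=0,\dots,L_k .
\end{equation}
The cases $l=0$ and $l=L_k$ give $R<D\le L_k$, and the cases $l\ge D$ are then automatic. So \eqref{eq:adm} holds if and only if $R<D\le L_k$ and $\sigma_k(D)(D-R)\ge d$. Geometrically, the line through $(R,d)$ and $(D,0)$ must not rise above the graph of $d_k$.

We call a set $A$ \emph{admissible} if $D_A$ is admissible for $(|A|,R_A)$. Thus all sets are admissible if and only if $\bD\in\cD$, $\bD\ge\br$ and $d^{\bD}(\br)\ge d$.

Solving \eqref{eq:adm} for $D$ leads to the functions
\begin{equation}\label{eq:ab}
\alpha_k(R)=\max_{l:\,c_k(l)>d}\frac{c_k(l)R-dl}{c_k(l)-d},\qquad
\beta_k(R)=\min_{l:\,c_k(l)<d}\frac{dl-c_k(l)R}{d-c_k(l)},
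\end{equation}
where $0\le l\le L_k$. We also need the segment of $d_k$ that contains the height $d$. Let $l_k$ satisfy $c_k(l_k)>d\ge c_k(l_k+1)$, and put
\begin{equation}\label{eq:Delta}
u_k=kM-l_k,\quad w_k=N-l_k,\quad t_k=u_k+w_k-1,\quad
\Delta_k=l_k+\frac{u_kw_k}{t_k}=kM-\frac{u_k(u_k-1)}{t_k}.
\end{equation}
Then $u_k,w_k\ge1$, and $d_k(x)=t_k(\Delta_k-x)$ for $l_k\le x\le l_k+1$.

\begin{lem}\label{lem:interval}
If $d_k(R)<d$, no $D$ is admissible for $(k,R)$. If $d_k(R)\ge d$, the admissible values form the interval $[\alpha_k(R),\beta_k(R)]$, and
\[
\alpha_k(R)\le R+d/t_k\le\Delta_k\le\beta_k(R).
\]
\end{lem}
\begin{proof}
The first claim follows from the geometric form of \eqref{eq:adm}. Suppose that $d_k(R)\ge d$. The inequalities with $c_k(l)>d$ say that $D\ge\alpha_k(R)$, and those with $c_k(l)<d$ say that $D\le\beta_k(R)$. An inequality with $c_k(l)=d$ says that $R\le l$, which holds.

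The function $d_k$ takes the value $d$ at $\Delta_k-d/t_k$, so $R+d/t_k\le\Delta_k$. By convexity, $t_k(\Delta_k-l)\le c_k(l)$ for all $l$. Hence every $D\in[R+d/t_k,\Delta_k]$ satisfies $d(D-l)\le d\,c_k(l)/t_k\le c_k(l)(D-R)$, and is admissible.
\end{proof}

\subsection{Characterizing the Bound for Any Multiplexing Gains}
We need to satisfy $2^K-1$ interval constraints at once. Define the set of \emph{critical sizes}
\begin{equation}\label{eq:J}
J=\{k:\ 2\le k\le K,\ |kM-N|\le M-2\}.
\end{equation}
It is contained in $\{\lfloor N/M\rfloor,\lceil N/M\rceil\}$, and so has at most two elements. The next lemma removes almost all of the constraints.

\begin{lem}\label{lem:sets}
Suppose that every single user is admissible and that a set $A$ of size $k$ is not. Then
\begin{enumerate}
\item[(a)] $D_A-R_A>d/M$.
\end{enumerate}
If in addition $D_{[K]}\le N$, then
\begin{enumerate}
\item[(b)] $k\in J$;
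\item[(c)] $D_A>D_B$ for every other set $B$ of size $k$.
\end{enumerate}
\end{lem}
\begin{proof}
See Appendix \ref{app:sets}.
\end{proof}

A set of users may need more dimensions than its members need separately. The following lemma shows that the members can always absorb the excess.

\begin{lem}\label{lem:absorb}
If $k\ge2$, $d_1(R/k)\ge d$ and $d_k(R)\ge d$, then $\alpha_k(R)\le k\Delta_1$.
\end{lem}
\begin{proof}
See Appendix \ref{app:absorb}.
\end{proof}

Order the users so that $r_1\ge\dots\ge r_K$. The first $k$ users need at least
\begin{equation}\label{eq:Q}
Q_k=\max_{j\in J\cup\{0\},\ j\le k}\Big\{\alpha_j(R_{[j]})+\sum_{i=j+1}^k\alpha_1(r_i)\Big\}
\end{equation}
dimensions per channel use, where $\alpha_0=0$. Comparing these requirements with the available room gives the complete answer.

\begin{theorem}\label{th:explicit}
Let $r_1\ge\dots\ge r_K>0$ and $0<d<MN$. There is a tuple $\bD\in\cD$ with $\bD\ge\br$ and $d^{\bD}(\br)\ge d$ if and only if
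\begin{equation}\label{eq:region}
\dFC(\br)\ge d,\qquad Q_K\le N,\qquad Q_k\le\beta_k(R_{[k]})\quad\text{for } k\in J .
\end{equation}
\end{theorem}
\begin{proof}
See Appendix \ref{app:explicit}. For sufficiency we take the tuple of least Euclidean norm that meets the lower bounds appearing in \eqref{eq:Q}. Lemmas \ref{lem:sets} and \ref{lem:absorb} show that it meets all other constraints as well.
\end{proof}

\section{Attaining the Optimal DMT for All $K$, $M$ and $N$}\label{sec:attain}
We first describe the lattices and the channel they induce. We then bound their error probability and compare its exponent with Theorem \ref{th:YF}.

\subsection{The Transmission Scheme}
Fix $T$ and $\bD\in\cD$ such that the numbers $n_i=D_iT$ are integers, and let $n=\sum_in_i$. User $i$ is given $n_i$ matrices $G_{i,1},\dots,G_{i,n_i}\in\mathbb{C}^{M\times T}$. Put
\[
X_i(z_i)=\sum_{a=1}^{n_i}z_{i,a}G_{i,a}.
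\]
At multiplexing gain $r_i$ the user transmits $\rho^{-r_i/(2D_i)}X_i(z_i)$, where $z_i$ is a vector of $n_i$ Gaussian integers. If the matrices of user $i$ are linearly independent, these points form a lattice whose density is a constant times $\rho^{r_iT}$, as required.

The collection $G$ of all the matrices depends on neither $\rho$ nor $\br$. In the analysis we draw its entries independently from $\CN(0,1)$. A statement that holds with probability one then holds for Lebesgue almost every $G$.

\subsection{The Effective Channel}
Let $\mu_i=\rho^{1-r_i/D_i}$, which is at least $1$ for $\rho\ge1$. After multiplication by $\sqrt\rho$, the output \eqref{eq:channel} becomes $\He(\mu)z+W$, where $z=(z_1,\dots,z_K)$ and
\[
\He(\mu)z=\sum_{i=1}^K\sqrt{\mu_i}\,H_iX_i(z_i).
\]
We view $\He(\mu)$ as an $NT\times n$ matrix. Let $\varsigma$ be the smallest singular value of $\He(1,\dots,1)$. The first part of the next lemma limits the length of the vectors $z$ that can cause an error. The second part deals with users of very small dimension.

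\begin{lem}\label{lem:eff}
\begin{enumerate}
\item[(a)] For random $G$ and $H$, $\Pr(\varsigma\le\eta)\le C\eta^{1/(4n)}$ for all $0<\eta\le1$.
\item[(b)] Let $T\ge\sum_{i\in A}(n_i+M)$. For almost every $G$ there is $c>0$ such that, for all $H$ and all complex vectors $z_i$,
\[
\Big\|\sum_{i\in A}H_iX_i(z_i)\Big\|^2\ge c\sum_{i\in A}\|H_i\|^2\|z_i\|^2 .
\]
\end{enumerate}
\end{lem}
\begin{proof}
See Appendix \ref{app:eff}.
\end{proof}

The key estimate is the following. Its hypothesis involves only the slopes in Theorem \ref{th:YF}, while its conclusion covers arbitrary unequal powers $s_i$.

\begin{lem}\label{lem:moment}
Let $A\subseteq[K]$ and $0<\epsilon<1$, and suppose that $0<\lambda\le\sigma_{|B|}(D_B)$ for every $B\subseteq A$. There is a constant $C$ such that, for all $s_i\ge1$,
\[
E\Big[\det\Big(I_N+\sum_{i\in A}s_iH_iH_i^\dagger\Big)^{-\lambda}\Big]\le C\prod_{i\in A}s_i^{-(1-\epsilon)\lambda D_i}.
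\]
\end{lem}
\begin{proof}
See Appendix \ref{app:moment}.
\end{proof}

\subsection{Upper Bound on the Error Probability}
Say that $z$ has \emph{support} $A$ if $z_i\ne0$ exactly for $i\in A$. Let $q_A(\mu,G)$ be the probability, over $H$ and $W$, that some Gaussian integer vector $z$ with support $A$ satisfies
\begin{equation}\label{eq:short}
\|\He(\mu)z\|\le2\|W\| .
\end{equation}
If the regular lattice decoder errs, the difference between its decision and the transmitted vector satisfies \eqref{eq:short}. Hence
\begin{equation}\label{eq:union}
\overline{Pe}(\rho)\le\sum_{A\subseteq[K]}q_A(\mu,G).
\end{equation}
Put $\bar\mu=\max_i\mu_i$ and
\[
\lambda_A=\min\Big\{T,\ \min_{B\subseteq A}\sigma_{|B|}(D_B)\Big\}.
\]

\begin{theorem}\label{th:error}
For almost every $G$ and every $\epsilon>0$ there is a constant $C$ such that, for all $A\subseteq[K]$ and all $\mu\in[1,\infty)^K$,
\[
q_A(\mu,G)\le C\,\bar\mu^{\epsilon}\prod_{i\in A}\mu_i^{-\lambda_AD_i}.
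\]
\end{theorem}
\begin{proof}
See Appendix \ref{app:error}. We group the vectors $z$ by the lengths of their components $z_i$, apply Gallager's bound to each group, and average over $H$ with Lemma \ref{lem:moment}.
\end{proof}

\subsection{Achieving the Optimal DMT}
We can now meet Theorem \ref{th:YF} for each tuple of dimensions separately.

\begin{theorem}\label{th:achieve}
Let $\bD\in\cD$ with $T\bD$ integral. For almost every $G$, the following statements hold under regular lattice decoding for all $0\le\br\le\bD$ simultaneously.
\begin{enumerate}
\item[(a)] The diversity order is at least $\min\{d^{\bD}(\br),\ T\min_i(D_i-r_i)\}$.
\item[(b)] If $T\ge KM(N+1)$, the diversity order equals $d^{\bD}(\br)$.
\end{enumerate}
\end{theorem}
\begin{proof}
We have $\mu_i^{D_i}=\rho^{D_i-r_i}$ and $\bar\mu\le\rho$. By Theorem \ref{th:error}, $q_A$ decays with exponent at least $\lambda_A(D_A-R_A)$. If $\lambda_A=\sigma_{|B|}(D_B)$ for some $B\subseteq A$, this is at least $\sigma_{|B|}(D_B)(D_B-R_B)\ge d^{\bD}(\br)$. Otherwise $\lambda_A=T$, and it is at least $T\min_i(D_i-r_i)$. With \eqref{eq:union} this proves (a).

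For (b), suppose first that $A$ contains a user with $n_i\ge MN$. Then $\sigma_1(D_i)\le MN/D_i\le T$, so the first of the two cases above applies. Suppose next that $n_i<MN$ for all $i\in A$. Then $T\ge\sum_{i\in A}(n_i+M)$. Choose any $i\in A$. Since $\|z_i\|\ge1$, Lemma \ref{lem:eff}(b) gives
\[
q_A(\mu,G)\le\Pr\big(c\mu_i\|H_i\|^2\le4\|W\|^2\big)\le C\mu_i^{-MN},
\]
where we used $\Pr(\|H_i\|^2\le x)\le x^{MN}$ and averaged over $W$. The exponent is $\frac{MN}{D_i}(D_i-r_i)\ge d^{\bD}(\br)$. So every term of \eqref{eq:union} has exponent at least $d^{\bD}(\br)$, and Theorem \ref{th:YF} gives equality.
\end{proof}

By Theorem \ref{th:YF}, a positive diversity order requires $r_i<M$ for all $i$ and $\sum_ir_i<N$. The main result of the paper covers this range.

\begin{theorem}\label{th:main}
Let $K\ge2$, $M$ and $N$ be arbitrary, and let $M>r_1\ge\dots\ge r_K>0$ with $\sum_ir_i<N$. Then
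\begin{equation}\label{eq:main}
\dIC(\br)=\max_{\bD\in\cD,\ \bD\ge\br}d^{\bD}(\br),
\end{equation}
and this number is the largest $d\in(0,MN)$ that satisfies \eqref{eq:region}.

For each $T\ge KM(N+1)$, the best diversity order at block length $T$ is the same maximum restricted to tuples with $T\bD$ integral, whenever such a tuple exists. It is attained by lattices with regular lattice decoding, and for fixed $\br$ it equals $\dIC(\br)-O(1/T)$.
\end{theorem}
\begin{proof}
The formula for a fixed $T$ follows from Theorems \ref{th:YF} and \ref{th:achieve}(b). In \eqref{eq:main} a continuous function is maximized over a compact set. The maximum is positive, because the set contains tuples with $D_i>r_i$ for all $i$. It is less than $MN$, because $d^{\bD}(\br)\le MN(1-r_1/D_1)$.

Let $\bD$ be a maximizer, so that $D_i>r_i$ for all $i$. For large $T$ the tuple with entries $\lfloor TD_i\rfloor/T$ is also feasible. Since the functions $\sigma_k$ are locally Lipschitz, its value is within $O(1/T)$ of the maximum. This proves \eqref{eq:main} and the rate of convergence. Theorem \ref{th:explicit} identifies the maximum.
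\end{proof}

Users with zero gain do not change the optimal DMT. Deleting them can only raise the bound of Theorem \ref{th:YF}. Conversely, give each of them $D_i=1/T$ and lower the other dimensions by $O(1/T)$ to make room. For large $T$, a set of zero-gain users contributes at least $MN$ to the minimum in \eqref{eq:dD}. Adding such users to any other set lowers its contribution by at most $O(1/T)$, since $\sigma_k(D)$ increases with $k$. In particular $\dIC(0,\dots,0)=MN$.

\subsection{The Symmetric Case}
For equal gains the optimal DMT is attained exactly, with short blocks.

\begin{cor}\label{cor:sym}
Let $r_1=\dots=r_K=r$ with $0\le r\le L_K/K$, and let $m=N-(K-1)M$. The optimal DMT of IC's is $MN-KMr$ if $m\le0$, and $d_1(r)$ if $m\ge2M-1$. For $1\le m\le2M-2$ it is
\[
\begin{cases}
d_1(r), & r\le\lceil m/2\rceil,\\
MN-\lfloor m^2/4\rfloor-KMr, & \lceil m/2\rceil\le r\le\frac{(K-1)M+\lfloor m/2\rfloor}{K},\\
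d_K(Kr), & r\ge\frac{(K-1)M+\lfloor m/2\rfloor}{K}.
\end{cases}
\]
Each linear piece has the form $n_0-T_0r$ with positive integers $n_0$ and $T_0\le\max(KM,M+N-1)$. It is attained by almost every $G$ with block length $T_0$ and $n_1=\dots=n_K=n_0$.
\end{cor}
\begin{proof}
The stated function is the value of the maximum in \eqref{eq:main}, as computed in \cite[Theorem 4]{YF2}. The claims on $n_0$ and $T_0$ can be read off from it.

Take $r$ in the interior of a piece. The maximizers in \eqref{eq:main} are the solutions of the linear system \eqref{eq:adm} at the optimal $d$, and this system is invariant under permutations of the users. By averaging, there is a maximizer $\bD=(D,\dots,D)$. The function $x\mapsto d^{\bD}(x,\dots,x)$ is linear on $[0,D]$ and vanishes at $D$. It lies below the optimal DMT and touches it at $x=r$, so it equals $n_0-T_0x$. Hence $D=n_0/T_0$. With $T=T_0$, both terms in Theorem \ref{th:achieve}(a) equal $n_0-T_0x$.
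\end{proof}

\section{Discussion}\label{sec:disc}
\subsection{Comparison to Finite Constellations}
The conditions \eqref{eq:region} show two ways in which IC's can lose diversity. The dimensions that the users need may add up to more than $N$. Or the $k$ users of highest rate, where $kM$ is close to $N$, may need more dimensions than their joint channel supports at diversity order $d$. There is no other source of loss. If there are no critical sizes, only the first remains.

\begin{cor}\label{cor:empty}
Suppose that $J$ is empty, as it is when $M=1$, when $N\le M+1$, and when $N\ge(K+1)M-1$. For $\br$ as in Theorem \ref{th:main} and $0<d<MN$, we have $\dIC(\br)\ge d$ if and only if
\[
d_1(r_1)\ge d\qquad\text{and}\qquad\sum_{i=1}^K\alpha_1(r_i)\le N .
\]
\end{cor}
\begin{proof}
Both conditions follow from \eqref{eq:region}. Conversely, if they hold, take $D_i=\alpha_1(r_i)$. All sets are then admissible by Lemmas \ref{lem:interval} and \ref{lem:sets}(b).
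\end{proof}

For $N\ge(K+1)M-1$ the first condition gives $\alpha_1(r_i)\le M$ and so implies the second. This recovers the optimality theorem of \cite{YF2}. For $M=1$ we have $\alpha_1(r)=Nr/(N-d)$, which gives the formula in the introduction.

Next take $K=M=N=2$ and $\br=(\frac32,\frac14)$, so that $\dFC(\br)=d_1(r_1)=\frac12$. For $d\le\frac12$ the second condition reads
\[
\frac{3/2-d}{1-d}+\frac{1}{4-d}\le2,
\]
and therefore $\dIC(\br)=(7-\sqrt{33})/4\approx0.314$. Every scheme has a rational $\bD$, and hence a rational $d^{\bD}(\br)$. So no fixed block length attains the optimum at this tuple. In contrast, block length $KM+N-1$ always suffices for finite constellations \cite{TVZ}.

For an example of the second kind of loss take $K=2$, $M=3$, $N=6$ and $\br=(\frac{53}{24},\frac{51}{24})$. It is shown in \cite{YF2} that IC's fall short of $\dFC(\br)=3$ here. We have $J=\{2\}$, and the binding condition is $\alpha_1(r_1)+\alpha_1(r_2)\le\beta_2(r_1+r_2)$. For $2.9\le d\le3$ it reads
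\[
\frac{5}{6(4-d)}+\frac{45}{4(10-d)}\le2+\frac{2}{3(d-1)},
\]
which gives $\dIC(\br)\approx2.908$.

\subsection{Why the Upper Bound is Tight}
The following is an informal reading of the proof. The lattice points of user $i$ with $\|z_i\|^2$ of order $2^{m_i}$ behave like a finite code with $2^{m_in_i}$ words, received with power $s_i=2^{m_i}\mu_i$. A regular lattice decoder must cope with all these codes at once, and so with all power profiles $(s_i)$. Theorem \ref{th:YF} treats a set of users as a single transmitter, so unequal powers might be expected to impose further constraints.

Inequality \eqref{eq:layers} below shows why they do not. On a logarithmic scale, a profile $s_1\ge s_2\ge\cdots$ splits into layers. In the layer between $s_{i+1}$ and $s_i$, exactly the $i$ strongest users are active. Each layer contributes the exponent of a point-to-point channel with $iM$ transmit antennas, and the contributions add.

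\subsection{Approximate Lattice Decoding}
The proofs are unchanged if the factor $2$ in \eqref{eq:short} is replaced by a larger constant. Hence Theorem \ref{th:achieve} holds for any decoder that returns a lattice point whose distance from the observation is within a constant factor of the smallest. An example is the nearest plane algorithm applied after lattice reduction \cite{Bab}. Observations of this kind were made for other settings in \cite{TMK} and \cite{JE}.

\section{Summary and Further Research}
We found the optimal DMT of the unconstrained multiple-access channel for all numbers of users and antennas and all multiplexing gains. It equals the upper bound of Yona and Feder, and is described by \eqref{eq:region}. Generic lattices with regular lattice decoding are optimal at every block length of at least $KM(N+1)$. In the symmetric case they attain the optimal DMT with at most $\max(KM,M+N-1)$ channel uses.

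Two questions are not answered here. Although almost every $G$ is optimal, we do not exhibit a specific one, and an algebraic construction would be of interest. Also, we do not claim that our block lengths are the shortest possible. For $T<KM(N+1)$, Theorems \ref{th:YF} and \ref{th:achieve}(a) bound the best diversity order from both sides, but the two bounds need not agree.

\appendices

\section{Proof of Lemma \ref{lem:sets}}\label{app:sets}
Let $\tau=(D_A-R_A)/d$, which is positive. Summing \eqref{eq:adm} over the single users in $A$ gives
\begin{equation}\label{eq:sum}
D_A\le kj+\tau c_1(j),\qquad j=0,\dots,L_1 .
\end{equation}
Since $A$ is not admissible, $k\ge2$ and there is $l\in\{0,\dots,L_k\}$ with
\begin{equation}\label{eq:viol}
D_A>l+\tau c_k(l).
\end{equation}
Take $j=\max\{0,\,l-(k-1)M\}$. Then $j\le M$ and $j\le l\le N$, so $j\le L_1$. We claim that
\begin{equation}\label{eq:compare}
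l-kj\ge0\qquad\text{and}\qquad c_1(j)\le c_k(l)+M(l-kj).
\end{equation}
If $l\le(k-1)M$, then $j=0$ and $c_k(l)\ge M(N-l)$, which gives the claim. Otherwise $l-kj=(k-1)(M-j)\ge0$ and
\[
c_k(l)=(M-j)\big(N-j-(k-1)M\big)=c_1(j)-M(l-kj).
\]
Combining \eqref{eq:sum}, \eqref{eq:viol} and \eqref{eq:compare} yields $l-kj<\tau M(l-kj)$. Hence $\tau>1/M$, which is (a).

Now assume that $D_{[K]}\le N$. Each $D_i$ is at most $M$, so $D_A\le\min(kM,N)$. Put $u=kM-l$ and $w=N-l$, which are nonnegative integers. By \eqref{eq:viol} and (a),
\begin{equation}\label{eq:uw}
\min(u,w)\ge D_A-l>uw/M .
\end{equation}
This forces $\min(u,w)\ge1$ and $\max(u,w)\le M-1$. Therefore $|kM-N|=|u-w|\le M-2$, which is (b).

Since $(M-u)(M-w)\ge0$, we have $uw/M\ge u+w-M$. So \eqref{eq:uw} gives $2(D_A-l)>u+w-M$, that is,
\[
2D_A>N+(k-1)M .
\]
If $B\ne A$ has size $k$, then $A\cap B$, which may be empty, has at most $k-1$ elements. Hence
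\[
D_A+D_B=D_{A\cup B}+D_{A\cap B}\le N+(k-1)M<2D_A,
\]
which is (c).

\section{Proof of Lemma \ref{lem:absorb}}\label{app:absorb}
If $\alpha_k(R)\le k\alpha_1(R/k)$, the claim follows from Lemma \ref{lem:interval}. Otherwise consider $k$ users, each with gain $R/k$ and with $\alpha_1(R/k)$ dimensions per channel use. Each of them is admissible and the set of all of them is not. Lemmas \ref{lem:sets}(a) and \ref{lem:interval} give
\[
d/M<k\alpha_1(R/k)-R<\alpha_k(R)-R\le d/t_k .
\]
So $t_k<M$. Writing $u=u_k$ and $w=w_k$, this says that $u+w\le M$. It follows that
\[
f:=N-M=w-u+(k-1)M\ge kw+(k-2)u\ge kw .
\]
Let $v=u_1-1\ge0$, so that $w_1-1=v+f$. By the definitions of $l_1$ and $l_k$,
\[
kvw\le v(v+f)=c_1(l_1+1)\le d<c_k(l_k)=uw .
\]
Hence $kv\le u-1$, and in particular $v+1\le u$. Also $v+f\ge w-1$. The ratio $x/(x+y)$ is nondecreasing in $x>0$ and nonincreasing in $y\ge0$, so \eqref{eq:Delta} gives
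\[
k(M-\Delta_1)=kv\,\frac{v+1}{(v+1)+(v+f)}\le(u-1)\,\frac{u}{u+(w-1)}=kM-\Delta_k .
\]
Thus $\Delta_k\le k\Delta_1$. By Lemma \ref{lem:interval}, $\alpha_k(R)\le\Delta_k$, and the claim follows.

\section{Proof of Theorem \ref{th:explicit}}\label{app:explicit}
Suppose that all sets are admissible for some $\bD$. Lemma \ref{lem:interval} gives $d_{|A|}(R_A)\ge d$ for all $A$, so $\dFC(\br)\ge d$. It also gives $Q_k\le D_{[k]}\le\beta_k(R_{[k]})$ for all $k$. Since $D_{[K]}\le N$, the conditions \eqref{eq:region} hold.

Conversely, assume \eqref{eq:region}. We use a minimum-norm argument, a device familiar from the theory of polymatroids \cite{Fuj}. Let $\bD$ minimize $\sum_iD_i^2$ over the nonempty closed set defined by
\begin{equation}\label{eq:lower}
D_i\ge\alpha_1(r_i)\quad(i\in[K]),\qquad D_{[j]}\ge\alpha_j(R_{[j]})\quad(j\in J).
\end{equation}
By \eqref{eq:ab}, $\alpha_1(r_1)\ge\dots\ge\alpha_1(r_K)>0$. We show in four steps that all sets are admissible.

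\emph{Step 1: $D_1\ge\dots\ge D_K$.} If $D_i<D_{i+1}$, replace both by their mean. The mean exceeds $D_i\ge\alpha_1(r_i)\ge\alpha_1(r_{i+1})$, and no sum $D_{[j]}$ decreases. So \eqref{eq:lower} still holds and the norm is smaller, a contradiction.

\emph{Step 2: the partial sums.} Put $D_{K+1}=0$, and call $k\in[K]$ a \emph{drop} if $D_k>D_{k+1}$. Given a drop $k$, let $j$ be the largest element of $J\cap[k]$ with $D_{[j]}=\alpha_j(R_{[j]})$, and let $j=0$ if there is none. We claim that
\begin{equation}\label{eq:tight}
D_i=\alpha_1(r_i)\qquad\text{for } j<i\le k .
\end{equation}
If this fails for some $i$, lower $D_i$ by a small amount and, if $k<K$, raise $D_{k+1}$ by the same amount. Only the partial sums with index between $i$ and $k$ change, and none of them has a tight constraint in \eqref{eq:lower}. The norm decreases because $D_i\ge D_k>D_{k+1}$. This contradiction proves \eqref{eq:tight}. Consequently
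\begin{equation}\label{eq:drop}
D_{[k]}\le Q_k\qquad\text{for every drop } k .
\end{equation}
Since $K$ is a drop, $D_{[K]}\le Q_K\le N$.

\emph{Step 3: single users.} Let $k$ be the first drop, so that $D_1=\dots=D_k$, and let $j$ be as in Step 2. If $j<k$, then $D_1=D_k=\alpha_1(r_k)\le\Delta_1$ by \eqref{eq:tight} and Lemma \ref{lem:interval}. If $j=k$, then $kD_1=\alpha_k(R_{[k]})\le k\Delta_1$ by Lemma \ref{lem:absorb}. That lemma applies because $R_{[k]}/k\le r_1$ and $\dFC(\br)\ge d$. In both cases $\alpha_1(r_i)\le D_i\le\Delta_1$ for all $i$. By Lemma \ref{lem:interval}, every single user is admissible.

\emph{Step 4: all sets.} Suppose that a set $A$ of size $k$ is not admissible. By Steps 2 and 3, all parts of Lemma \ref{lem:sets} apply. So $k\in J$, and $A$ is the unique set of size $k$ with the largest sum of dimensions. By Step 1, this means that $A=[k]$ and that $k$ is a drop. Now \eqref{eq:lower}, \eqref{eq:drop} and \eqref{eq:region} give
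\[
\alpha_k(R_{[k]})\le D_{[k]}\le Q_k\le\beta_k(R_{[k]}).
\]
By Lemma \ref{lem:interval}, $A$ is admissible, a contradiction.

\section{Proof of Lemma \ref{lem:eff}}\label{app:eff}
(a) Write $\He=\He(1,\dots,1)$ and $P=\det(\He^\dagger\He)$. This is a real polynomial of degree at most $4n$ in the real and imaginary parts of the entries of $G$ and $H$.

We check that $P$ is not identically zero. Number the $n$ symbols consecutively, user after user, and assign them cyclically to the $T$ channel uses. Since $n\le NT$ and $n_i\le MT$, each channel use receives at most $N$ symbols, of which at most $M$ belong to any one user. Send these symbols on distinct antennas. For this $G$, the matrix $\He$ is injective whenever every $L_K$ columns of $H$ are linearly independent.

By the inequality of Carbery and Wright \cite[Theorem 8]{CW}, a nonzero real polynomial $P$ of degree at most $p$ in independent Gaussian variables satisfies $\Pr(|P|\le\eta)\le C\eta^{1/p}$, with $C$ depending on $P$. Since $P\le\varsigma^2\|\He\|^{2n-2}$, the event $\varsigma\le\eta$ implies that $P\le\eta$ or $\|\He\|^{2n-2}\ge1/\eta$. The first event has probability at most $C\eta^{1/(4n)}$. The second has probability at most $C\eta$ by Markov's inequality.

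(b) For nonzero complex vectors $z_i$, $i\in A$, stack the matrices $X_i(z_i)$ into an $|A|M\times T$ matrix $X(z)$. Call $G$ \emph{bad} if $vX(z)=0$ for some such $z$ and some nonzero row vector $v$.

For fixed $v$ and $z$ these are $T$ linear equations in $G$. They are independent, since each is nontrivial and they involve different columns of the matrices $G_{i,a}$. Whether $X(z)$ has full row rank does not change when each $z_i$ is rescaled. So we may assume that one coordinate of each $z_i$ and one coordinate of $v$ equal $1$. For each of the finitely many choices of these coordinates, $(v,z)$ has fewer than $\sum_{i\in A}(n_i+M)\le T$ free complex parameters. The solutions $(v,z,G)$ then form a manifold whose dimension is smaller than that of the space of $G$. Its projection on that space is a null set, so almost every $G$ is not bad.

If $G$ is not bad, compactness gives $c>0$ such that $X(z)X(z)^\dagger\succeq cI$ whenever all the $z_i$ are unit vectors. For general $z$, write $z_i=\|z_i\|\hat z_i$ with $\hat z_i$ a unit vector. Then $\sum_{i\in A}H_iX_i(z_i)$ is the product of the block row $(\|z_i\|H_i)_{i\in A}$ with $X(\hat z)$, and the claim follows.

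\section{Proof of Lemma \ref{lem:moment}}\label{app:moment}
Let $h_1,\dots,h_m$ be independent $\CN(0,I_N)$ vectors, let $x_1\ge\dots\ge x_m\ge x_{m+1}=1$, and put $Z=\det(I_N+\sum_jx_jh_jh_j^\dagger)$. For $\lambda\ge0$ define
\[
g_\lambda(j)=\min_{0\le l\le\min(j,N)}\{\lambda l+(j-l)(N-l)\}.
\]
We first prove that, with $C$ independent of the $x_j$,
\begin{equation}\label{eq:layers}
E[Z^{-\lambda}]\le C\prod_{j=1}^m\Big(\frac{x_j}{x_{j+1}}\Big)^{-(1-\epsilon)g_\lambda(j)} .
\end{equation}

\emph{Integer $\lambda$.} The case $\lambda=0$ is trivial. For $\lambda\ge1$, let $U$ be an $N\times\lambda$ matrix of independent $\CN(0,1)$ entries, independent of the $h_j$. For $v\sim\CN(0,I)$ and $S\succeq0$ we have
\begin{equation}\label{eq:gauss}
E[\exp(-v^\dagger Sv)]=\det(I+S)^{-1}.
\end{equation}
Applying this once to the columns of $U$ and once to the vectors $h_j$ gives
\begin{equation}\label{eq:dual}
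E[Z^{-\lambda}]=E\Big[\exp\Big(-\sum_{j=1}^mx_j\|U^\dagger h_j\|^2\Big)\Big]=E\Big[\prod_{a=1}^p\prod_{j=1}^m(1+x_jy_a)^{-1}\Big].
\end{equation}
Here $p=\min(N,\lambda)$, and $y_1\le\dots\le y_p$ are the nonzero eigenvalues of $UU^\dagger$. With $\nu=|N-\lambda|$, their joint density \cite{ZT} is a constant times
\[
\prod_{a=1}^py_a^{\nu}e^{-y_a}\prod_{a'<a}(y_a-y_{a'})^2\le\prod_{a=1}^py_a^{b_a-1}e^{-y_a},\qquad b_a=\nu+2a-1 .
\]
In \eqref{eq:dual}, bound $(1+x_jy_a)^{-1}$ by $(x_jy_a)^{-(1-\epsilon)}$ when $j\le b_a$, and by $1$ otherwise. Then extend the integral to all $y\in(0,\infty)^p$. It factors into one-dimensional integrals, which converge because $b_a-(1-\epsilon)\min(b_a,m)>0$. Therefore
\[
E[Z^{-\lambda}]\le C\prod_{a=1}^p\ \prod_{j\le\min(b_a,m)}x_j^{-(1-\epsilon)}
=C\prod_{j=1}^m\Big(\frac{x_j}{x_{j+1}}\Big)^{-(1-\epsilon)\sum_a\min(b_a,j)} .
\]
Fix $j$, and suppose that exactly $t$ of the numbers $b_a$ exceed $j$. Then $0\le t\le p$ and
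\[
\sum_{a=1}^p\min(b_a,j)=(p-t)(p-t+\nu)+jt=(N-t)(\lambda-t)+jt .
\]
If $N-t\le j$, this is the term $l=N-t$ in the definition of $g_\lambda(j)$. If $N-t>j$, it is at least $j(\lambda-t)+jt=\lambda j$, which is the term $l=j$. In both cases it is at least $g_\lambda(j)$. This proves \eqref{eq:layers} for integer $\lambda$.

\emph{General $\lambda$.} The terms $l+1$ and $l$ in the definition of $g_\lambda(j)$ differ by $\lambda-(j+N-1-2l)$. This difference increases with $l$, and as a function of $\lambda$ it changes sign only at an integer. So a single $l$ attains the minimum for all $\lambda$ between two consecutive integers, and $g_\lambda(j)$ is affine in $\lambda$ there. For $\lambda=\lambda_0+\theta$, with $\lambda_0$ an integer and $0<\theta<1$, H\"older's inequality gives
\[
E[Z^{-\lambda}]\le\big(E[Z^{-\lambda_0}]\big)^{1-\theta}\big(E[Z^{-\lambda_0-1}]\big)^{\theta}.
\]
Hence \eqref{eq:layers} holds for all $\lambda\ge0$.

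\emph{Conclusion.} Relabel the users so that $A=[k]$ and $s_1\ge\dots\ge s_k$, and put $s_{k+1}=1$. Apply \eqref{eq:layers} to the $kM$ columns of $H_1,\dots,H_k$, with each $s_i$ repeated $M$ times. Only the factors with $j=iM$ can differ from $1$. The hypothesis for $B=[i]$ gives $\lambda l+c_i(l)\ge\lambda D_{[i]}$ when $l<D_{[i]}$, and this inequality is obvious when $l\ge D_{[i]}$. So $g_\lambda(iM)\ge\lambda D_{[i]}$, and the expectation in the lemma is at most
\[
C\prod_{i=1}^k\Big(\frac{s_i}{s_{i+1}}\Big)^{-(1-\epsilon)\lambda D_{[i]}}=C\prod_{i=1}^ks_i^{-(1-\epsilon)\lambda D_i}.
\]

\section{Proof of Theorem \ref{th:error}}\label{app:error}
Fix $A$ and $0<\epsilon<1$. Write $\lambda=\lambda_A$ and $F(\mu)=\prod_{i\in A}\mu_i^{-\lambda D_i}$. Since $\lambda\le T$, we have $\lambda D_i\le n_i$, and so $F(\mu)\ge\bar\mu^{-n}$. All constants below are independent of $\mu$. We first bound the mean of $q_A$ over $G$, and then pass to a fixed $G$.

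\emph{Step 1: truncation.} By Lemma \ref{lem:eff}(a), the event $\varsigma\le\bar\mu^{-4n^2}$ has probability at most $C\bar\mu^{-n}\le CF(\mu)$. The same holds for the event $4\|W\|^2>\bar\mu^\epsilon$, since $\|W\|$ has moments of all orders. Outside these two events, a vector that satisfies \eqref{eq:short} has
\begin{equation}\label{eq:trunc}
\|\He(\mu)z\|^2\le\bar\mu^\epsilon .
\end{equation}
As $\|\He(\mu)z\|^2\ge\varsigma^2\sum_i\mu_i\|z_i\|^2$, it also has $\mu_i\|z_i\|^2\le\bar\mu^b$ for all $i$, where $b=8n^2+1$.

Partition the Gaussian integer vectors with support $A$ into \emph{shells}
\[
2^{m_i}\le\|z_i\|^2<2^{m_i+1}\qquad(i\in A),
\]
indexed by nonnegative integers $m_i$. A shell contains at most $C\prod_{i\in A}2^{m_in_i}$ vectors. Put $s_i=2^{m_i}\mu_i\ge1$. We only need the shells with $s_i\le\bar\mu^b$ for all $i\in A$. There are at most $(1+b\log_2\bar\mu)^K\le C\bar\mu^\epsilon$ of them.

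\emph{Step 2: one shell.} Fix $H$ and a vector $z$ in the shell. With respect to $G$, the $T$ columns of $\sum_i\sqrt{\mu_i}H_iX_i(z_i)$ are independent $\CN(0,\Sigma)$ vectors, where
\[
\Sigma=\sum_{i\in A}\mu_i\|z_i\|^2H_iH_i^\dagger\succeq\sum_{i\in A}s_iH_iH_i^\dagger .
\]
Let $Z=\det(I_N+\sum_{i\in A}s_iH_iH_i^\dagger)$. By Markov's inequality and \eqref{eq:gauss}, the probability of \eqref{eq:trunc} is at most
\[
e\,E_G\big[\exp(-\bar\mu^{-\epsilon}\|\He(\mu)z\|^2)\big]=e\,\det(I_N+\bar\mu^{-\epsilon}\Sigma)^{-T}\le e\,\bar\mu^{\epsilon NT}Z^{-T}.
\]
Let $\pi(H)$ be the probability, given $H$, that some vector in the shell satisfies \eqref{eq:trunc}. Since $\pi(H)\le1$ and $\lambda/T\le1$, the union bound gives
\[
\pi(H)\le\pi(H)^{\lambda/T}\le C\bar\mu^{\epsilon NT}Z^{-\lambda}\prod_{i\in A}2^{m_i\lambda D_i}.
\]
The definition of $\lambda_A$ allows us to apply Lemma \ref{lem:moment}, and we obtain
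\[
E_H[\pi(H)]\le C\bar\mu^{\epsilon NT}\prod_{i\in A}\mu_i^{-\lambda D_i}s_i^{\epsilon\lambda D_i}\le C\bar\mu^{\epsilon(NT+bn)}F(\mu).
\]
Sum over the shells and add the two events excluded in Step 1. Since $b$ does not depend on $\epsilon$, we may rename $\epsilon$ and conclude that, for every $\epsilon>0$,
\begin{equation}\label{eq:mean}
E_G[q_A(\mu,G)]\le C\bar\mu^\epsilon F(\mu)\qquad\text{for all }\mu\in[1,\infty)^K .
\end{equation}

\emph{Step 3: a fixed $G$.} Let $\Gamma=\{1,2,4,\dots\}^K$. The series $\sum_{\mu\in\Gamma}\bar\mu^{-\epsilon}$ converges. By \eqref{eq:mean}, the random variable
\[
\sum_{\mu\in\Gamma}\frac{q_A(\mu,G)}{\bar\mu^{2\epsilon}F(\mu)}
\]
has finite mean, and so it is finite almost surely. We apply this to all $A$ and to $\epsilon=\frac12,\frac13,\dots$. Outside one null set of $G$, the bound of the theorem therefore holds for every $\epsilon>0$ and all $\mu\in\Gamma$.

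For a general $\mu$, choose $\mu'\in\Gamma$ with $\mu_i\le\mu_i'<2\mu_i$. The event that defines $q_A$ depends on $\mu$ and $H$ only through the matrices $\sqrt{\mu_i}H_i$. The density of $\sqrt{\mu_i}H_i$ is everywhere at most $2^{MN}$ times the density of $\sqrt{\mu_i'}H_i$. Hence $q_A(\mu,G)\le2^{KMN}q_A(\mu',G)$. Since $F(\mu')\le F(\mu)$ and $\max_i\mu_i'\le2\bar\mu$, the bound extends to all $\mu\in[1,\infty)^K$.

\end{document}
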